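\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbf{E}}

\title{Short proofs for discordant voting on finite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In discordant voting the vertices of a graph are red or blue, and each step
recolours one end of an edge whose ends disagree. Cooper, Dyer, Frieze and
Rivera studied the expected time to consensus under three update rules (push,
pull, oblivious). Their most involved result is that this time is $\Theta(n^2)$
on the $n$-cycle. We derive it from one local observation: the number of red
edges, plus a small multiple of the number of isolated red vertices, is a
submartingale. This gives the upper and lower bounds, for all three rules and
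every balanced initial colouring. We also give short proofs for the complete
graph, the star and the double star, and of exponential lower bounds for the
barbell.
\end{abstract}

\section{Introduction}

A voting process models a network whose members copy each other's opinions until
all agree. In the classical versions (see e.g.\ Hassin and Peleg \cite{HP}) two
neighbours may interact even if they already agree. In \emph{discordant voting}
only disagreeing neighbours interact. Processes of this kind arose in models of
evolving social networks, such as that of Holme and Newman \cite{HN}.

Cooper, Dyer, Frieze and Rivera \cite{CDFR} studied the time $T$ to consensus on
a fixed graph, under the push, pull and oblivious rules defined below. If there
are initially $R$ red and $B$ blue vertices, they noted that the oblivious rule
has $\E T=RB$ on every connected graph. They then showed that push and pull
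depend strongly on the graph. We reprove their four theorems, with one
qualification stated after Theorem~\ref{Bn}. Throughout, $n$ is the number of
vertices, and a colouring is \emph{balanced} if $R=B=n/2$.

\begin{theorem}\label{Kn}
On the complete graph $K_n$, from a balanced colouring,
$\E T(\text{Push})=\Theta(n\log n)$ and $\E T(\text{Pull})=\Theta(2^n)$.
\end{theorem}

The main difficulty in \cite{CDFR} is the cycle, and this is where our proof
differs most.

\begin{theorem}\label{Cn}
On the cycle $C_n$, for each of the three rules and every initial colouring,
\[
\frac{RB}{9}\ \le\ \E T\ \le\ \frac{n^2}{2}.
\]
In particular $\E T=\Theta(n^2)$ from every balanced colouring.
\end{theorem}

The upper bound in \cite{CDFR} uses the sum of the square roots of the lengths
of the monochromatic runs. The drift of this potential is estimated in three
cases for push and three for pull. The process is then cut into phases, whose
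lengths are bounded by solving a linear program. The lower bound is proved there
only for the colouring with two runs.

The closest later work is that of Pongr\'acz \cite{Pon}, who determined the
asymptotic running time and the winning probabilities on the cycle. As we recall
it, he compares $\E T$ with $RB$, charges the bias of the process to the runs of
length one, and obtains the sharper worst-case value $n^2/4+O(n^{3/2})$ after
using the estimates of \cite{CDFR} to reduce the number of runs. We claim no
priority for the comparison with $RB$, or for the special role of these runs.

Our proof counts monochromatic edges instead of vertices, which removes the
harmful part of the bias. We obtain one submartingale for each colour. The sum
of their squares gives the upper bound and their product gives the lower bound.
There are no phases and no asymptotic estimates, and the three rules are treated
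together. The lower bound covers colourings with many runs, such as the
alternating one.

For the remaining results, the \emph{double star} consists of two equal stars
whose centres are joined by an edge. The \emph{barbell} consists of two cliques
of size $n/2$ joined by one edge.

\begin{theorem}\label{Sn}
On the star, from a balanced colouring,
$\E T(\text{Push})=\Theta(n^2\log n)$ and $\E T(\text{Pull})=O(n^2)$.

On the double star, starting with one star red and the other blue,
$\E T(\text{Push})=\Omega(2^{n/2}/n^4)$ and $\E T(\text{Pull})=O(n^4)$.
\end{theorem}

\begin{theorem}\label{Bn}
On the barbell, from every balanced colouring,
$\E T(\text{Push})=\Omega(2^{n/2}/n)$ and $\E T(\text{Pull})=\Omega(2^{n/2})$.
\end{theorem}

The two exponential bounds for push are stronger than the bounds
$\Omega(2^{n/5})$ and $\Omega(2^{2n/5})$ stated in \cite{CDFR}. One assertion is
not recovered. For pull on the barbell, the arXiv version of \cite{CDFR} gives
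$\Theta(2^n)$ in its Theorem~4 and $\Theta(2^{n/2})$ in its summary table. These
cannot both hold, and the argument given there yields only $\Omega(2^{n/2})$. We
prove this lower bound, and no upper bound.

\subsection*{The discordant voting model}

Let the graph be connected. Write $d(v)$ for the number of neighbours of $v$
whose colour differs from that of $v$, and call $v$ \emph{discordant} if
$d(v)>0$. An edge is discordant if its ends differ in colour. At each step one
vertex \emph{flips}, that is, changes colour. All choices below are uniform.
\begin{description}
\item[Push:] Choose a discordant vertex, then one of its neighbours of the
opposite colour. The neighbour flips.
\item[Pull:] Choose a discordant vertex. It flips.
\item[Oblivious:] Choose a discordant edge, then one of its ends. That end flips.
\end{description}
So a discordant vertex $v$ flips with probability proportional to its
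\emph{rate}
\begin{equation}\label{rates}
\rho(v)=\sum_{uv\text{ discordant}}\frac1{d(u)}\quad\text{(push)},\qquad
\rho(v)=1\quad\text{(pull)},\qquad
\rho(v)=d(v)\quad\text{(oblivious)}.
\end{equation}
The process stops at the first time $T$ when all vertices agree. There are
finitely many colourings and consensus can be reached from each, so
$\E T<\infty$.

\subsection*{Structure of the paper}

Section~\ref{drift} contains two lemmas on drift. Sections
\ref{secK}--\ref{secB} prove the theorems in order. The proof for the cycle, in
Section~\ref{secC}, needs only \eqref{rates}, Lemma~\ref{add} and the product
rule \eqref{prod}.

\section{Drift and hitting times}\label{drift}

For a process $f_t$, write $\Delta f=f_{t+1}-f_t$. The \emph{drift} of $f$ is
the expectation of $\Delta f$ given the history up to time $t$. For a function
of the colouring, the drift has the same sign as the sum, over the possible
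flips, of the rate times the change in $f$. The following lemma is standard.

\begin{lemma}\label{add}
Let $f$ have bounded increments, and let $\tau$ be a stopping time with
$\E\tau<\infty$. If the drift of $f$ is at least $c$ at all times $t<\tau$, then
$\E(f_\tau-f_0)\ge c\,\E\tau$. The same holds with both inequalities reversed.
\end{lemma}

\begin{proof}
Take expectations in $f_\tau-f_0=\sum_{t\ge0}\mathbf 1_{\{t<\tau\}}(f_{t+1}-f_t)$,
conditioning the $t$th term on the history up to time $t$.
\end{proof}

We often combine it with the identity
\begin{equation}\label{prod}
\Delta(fg)=f\,\Delta g+g\,\Delta f+\Delta f\,\Delta g .
\end{equation}

The next lemma handles push voting on both the complete graph and the star.

\begin{lemma}\label{log}
Let $n\ge4$ and $n/2\le L\le n$. Let $Z$ be a process with $|Z_0|\le1$ and steps
$\pm2$. Let $\tau$ be the first time that $|Z|\ge L$, and assume $\E\tau<\infty$.
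If before $\tau$ the drift of $Z$ is $2(Z_t+\varepsilon_t)/n$ with
$|\varepsilon_t|\le1$, then $\E\tau=\Theta(n\log n)$.
\end{lemma}

\begin{proof}
Put $Y=Z^2+n$ and $W=Z^2+32n$. Then $\Delta W=4\pm4Z$, and $W$ has drift
$4(Y+\varepsilon Z)/n$. Since $|Z|\le Y/2$ and $(1+|Z|)^2\le2Y$, the ratio
$\xi=\Delta W/W$ satisfies, given the history,
\[
\frac{2Y}{nW}\le\E\xi\le\frac{6Y}{nW},\qquad
\xi^2\le\frac{32Y}{W^2}\le\frac{Y}{nW}\le\frac14 .
\]
Now $\xi-\xi^2\le\log(1+\xi)\le\xi$ for $|\xi|\le1/2$, and $1/32\le Y/W\le1$. So
the drift of $\log W$ lies between $1/(32n)$ and $6/n$. As
$\log W_\tau-\log W_0=\log n+O(1)$, Lemma~\ref{add} completes the proof.
\end{proof}

\section{Voting on the complete graph}\label{secK}

\subsection*{Push voting}

Let $R,B$ now be the current numbers of red and blue vertices. The difference
$Z=R-B$ rises by $2$ with probability $R/n$, and otherwise falls by $2$. Its
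drift is $2Z/n$, so Lemma~\ref{log} with $L=n$ gives $\E T=\Theta(n\log n)$.

\subsection*{Pull voting}

Until time $T$ a uniformly random vertex flips at each step. This is simple
random walk on the hypercube, whose stationary distribution $\pi$ is uniform. We
use Kac's formula \cite[Chapter 2]{AF}: for an irreducible finite chain and a
nonempty set $A$ of states, $\sum_{x\in A}\pi(x)\,\E_xT_A^+=1$, where $T_A^+$ is
the first time $t\ge1$ at which the chain is in $A$.

For $1\le j\le n/2$, let $h_j$ be the expected time for the size of the minority
to fall from $j$ to $j-1$. Let $A$ be the set of colourings with minority
smaller than $j$. A step of the stationary walk goes from $A$ to its complement
with probability $\binom{n-1}{j-1}2^{1-n}$, and the minority then has size $j$.
So Kac's formula reads
\[
\pi(A)+\binom{n-1}{j-1}2^{1-n}\,h_j=1 .
\]
Hence $h_1=2^{n-1}-1$, and $h_j\le2^{n-1}/(n-1)$ for $j\ge2$. If the initial
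minority has size $k\ge1$, then $\E T=h_1+\dots+h_k$, and so
\begin{equation}\label{pullK}
2^{n-1}-1\le\E T\le2^n .
\end{equation}
This proves Theorem~\ref{Kn}.

\section{Voting on the cycle}\label{secC}

By \eqref{rates}, all three rules satisfy
\begin{equation}\label{two}
\rho(x)\le d(x)\quad\text{and}\quad\rho(y)\ge\frac1{d(x)}
\qquad\text{for every discordant edge }xy .
\end{equation}
We use nothing else about the rules.

Call a vertex $x$ a \emph{singleton} if $d(x)=2$. Let $a$ be the number of edges
with both ends red, and $s$ the number of red singletons. Let $b$ and $s'$ be
the corresponding numbers for blue.

\begin{lemma}\label{key}
For $0\le\theta\le1/3$, both $a+\theta s$ and $b+\theta s'$ have nonnegative
drift.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider $a+\theta s$. If a red vertex $x$ flips, the
loss is at most $1$ when $d(x)=1$, and is $\theta$ when $d(x)=2$. If a blue
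vertex flips, each of its red neighbours $x$ contributes a gain. This gain is
$1$ when $d(x)=1$, and is $1-\theta$ when $d(x)=2$, since $x$ then stops being a
singleton.

Collect the terms of the drift according to the red discordant vertex $x$, and
apply \eqref{two}. If $x$ has one blue neighbour $y$, its terms total at least
\[
\rho(y)-\rho(x)\ \ge\ 1-1\ =\ 0 .
\]
If $x$ has two blue neighbours $y,y'$, they total
\[
(1-\theta)\bigl(\rho(y)+\rho(y')\bigr)-\theta\rho(x)
\ \ge\ (1-\theta)-2\theta\ \ge\ 0 .\qedhere
\]
\end{proof}

\subsection*{Upper bound}

Take $\theta=0$. At each step $(\Delta a,\Delta b)$ is one of $(1,-1)$,
$(-1,1)$, $(2,0)$, $(0,2)$, so $(\Delta a)^2+(\Delta b)^2\ge2$. By \eqref{prod}
and Lemma~\ref{key}, $a^2+b^2$ has drift at least $2$. It equals $n^2$ at time
$T$, so Lemma~\ref{add} gives $\E T\le n^2/2$.

\subsection*{Lower bound}

Take $\theta=1/3$, and put $U=a+s/3$ and $V=b+s'/3$. Sharing each red edge
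between its two ends, we see that
\[
U=\sum_{x\text{ red}}\frac1{1+d(x)}\ \ge\ \frac R3,
\qquad\text{and likewise}\qquad V\ge\frac B3 .
\]
When a non-singleton flips, $U$ and $V$ each change by at most $1$. When a
singleton flips, one changes by $1/3$ and the other by at most $2$. In both
cases $\Delta U\,\Delta V\ge-1$. By \eqref{prod} and Lemma~\ref{key}, $UV$ has
drift at least $-1$. It vanishes at time $T$, so Lemma~\ref{add} gives
$\E T\ge U_0V_0\ge RB/9$. This proves Theorem~\ref{Cn}.

\section{Voting on the star}

\subsection*{Push voting on the star}

Let $n\ge4$, and let there be $x$ red and $y$ blue leaves. Initially
$|x-y|=1$. A leaf can only flip to the colour of the centre, so consensus occurs
exactly when $x$ or $y$ first reaches $0$.

A step flips a leaf with probability $\alpha=1/(y+1)$ if the centre is red, and
$\beta=1/(x+1)$ if it is blue. Otherwise it flips the centre. So, if the centre
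is red, the next leaf to flip turns red with probability
\[
\frac{\alpha}{1-(1-\alpha)(1-\beta)}=\frac{x+1}{n}.
\]
If the centre is blue, this probability is $(1-\beta)(x+1)/n=x/n$. It follows
that $Z=x-y$, observed only when a leaf flips, has steps $\pm2$ and drift
$2(Z\pm1)/n$. By Lemma~\ref{log}, the expected number of leaf flips until
$|Z|\ge L$ is $\Theta(n\log n)$, both for $L=n/2$ and for $L=n-1$.

Each step of the voting process flips a leaf with probability at least $1/n$.
While $|Z|<n/2$, it does so with probability at most $4/n$. Applying
Lemma~\ref{add} to the number of leaf flips, with $L=n-1$ and $L=n/2$
respectively, gives $\E T=O(n^2\log n)$ and $\E T=\Omega(n^2\log n)$.

\subsection*{Pull voting on the star}

This argument, and the one for pull on the double star, are condensed from
\cite{CDFR}. If $j$ leaves disagree with the centre, the next $j$ steps all flip
leaves with probability $\prod_{i=1}^j\frac{i}{i+1}=\frac1{j+1}\ge\frac1n$. So
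from any colouring, consensus is reached within $n$ steps with probability at
least $1/n$. Hence $\E T\le n^2$.

\section{Voting on the double star}

\subsection*{Push voting on the double star}

Let each star have $m=n/2-1$ leaves. Call a vertex \emph{changed} if its colour
differs from its initial colour. Describe one star by $(x,c)$, where $x$ is its
number of changed leaves, and $c$ is $1$ if its centre is changed and $0$
otherwise. Put
\[
w_j=\binom{m+5}{j+4},\qquad f(x,c)=\sum_{j=1}^x(j+3)w_j+c\,w_x ,
\]
and note that $(x+5)w_{x+1}=(m-x+1)w_x$. We claim that $f$ has drift at most
$w_0$.
\begin{itemize}
\item If $c=1$, the centre flips at rate at least $m-x$, and $f$ loses $w_x$.
Leaves flip at total rate at most $1$, and $f$ gains
$(x+5)w_{x+1}-w_x=(m-x)w_x$. So the drift is at most $0$.
\item If $c=0$ and $x\ge1$, the centre flips at rate at most $x+1$, and $f$
gains $w_x$. Leaves flip at total rate at least $x/(x+1)$, and $f$ loses
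$(x+3)w_x$. As $x(x+3)\ge(x+1)^2$, the drift is at most $0$.
\item If $c=x=0$, then $\Delta f\le w_0$.
\end{itemize}
The sum of $f$ over the two stars starts at $0$. At consensus one star is
entirely changed, so the sum is at least $w_1+\dots+w_m=\Omega(2^m)$. As
$w_0=O(m^4)$, Lemma~\ref{add} gives $\E T=\Omega(2^m/m^4)$.

\subsection*{Pull voting on the double star}

If the centres disagree, one step makes them agree with probability at least
$2/n$. If they agree and $j\le n-2$ leaves disagree with them, the next $j$
steps all flip leaves with probability at least
$\prod_{i=1}^j\frac{i}{i+2}\ge2/n^2$. So from any colouring, consensus is
reached within $n$ steps with probability at least $4/n^3$. Hence
$\E T\le n^4/4$, which completes the proof of Theorem~\ref{Sn}.

\section{Voting on the barbell}\label{secB}

Let the cliques be $S_1$ and $S_2$, each of size $m=n/2\ge2$.

\subsection*{Push voting on the barbell}

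As on the cycle, we use a product. Let $x$ be the number of red vertices in
$S_1$, and $y$ the number of blue vertices in $S_2$. A balanced colouring has
$x_0=y_0$. Exchanging the colours if necessary, assume $x_0\le m/2$. Put
\[
g(x)=\sum_{j>x}\binom{m-1}{j},
\]
so that $0\le g\le2^{m-1}$, $g(m)=0$ and $g(x_0)=\Omega(2^m)$.

Suppose $0<x<m$. Only the red vertices of $S_1$ and the end of the joining edge
in $S_2$ can push red into $S_1$, so $x$ rises at rate at most $x+1$. At least
$m-x-1$ blue vertices of $S_1$ can push only within $S_1$, so $x$ falls at rate
at least $m-x-1$. Since
\[
(m-x-1)\binom{m-1}{x}=(x+1)\binom{m-1}{x+1},
\]
$g(x)$ has nonnegative drift. If $x=0$ or $x=m$, then $\Delta g(x)\ge-m$. The
same statements hold for $g(y)$.

Only one of $x,y$ changes at each step, so by \eqref{prod} the product
$g(x)g(y)$ has drift at least $-m2^m$. It vanishes at consensus, where $x=m$ or
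$y=m$. Lemma~\ref{add} gives $\E T\ge g(x_0)^2/(m2^m)=\Omega(2^m/m)$.

\subsection*{Pull voting on the barbell}

As in \cite{CDFR}, we reduce to the complete graph. Initially, or after one
step, some clique contains both colours. While it does, all its vertices are
discordant, so the flips inside it form the pull process on $K_m$. This clique
must become monochromatic by time $T$, so $\E T\ge2^{m-1}-1$ by \eqref{pullK}.
This proves Theorem~\ref{Bn}.

\end{document}
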